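\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title[Minimal surfaces without symmetries]{Embedded minimal surfaces without symmetries\\ in every large genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study complete embedded minimal surfaces of finite total curvature in $\R^3$ whose symmetry group is trivial. We prove that they exist with any number $r\ge4$ of ends and in every genus $g\ge Cr^2$, where $C$ is an absolute constant. For fixed $r$, the number of families we construct grows faster than any power of $g$. The proof relies on a compactness argument from the theory of point vortices, which also gives a finiteness theorem for balanced configurations of catenoidal necks.
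\end{abstract}
\maketitle

\section{Introduction}

Let $\Sigma\subset\R^3$ be a complete, connected, embedded minimal surface of finite total curvature, with genus $g$ and $r$ ends. We call $\Sigma$ \emph{asymmetric} if the identity is the only isometry of $\R^3$ that maps $\Sigma$ onto itself, and we ask for which pairs $(g,r)$ such a surface exists.

\medskip
If $r\le2$, then $\Sigma$ is a plane or a catenoid (\cite{Sch}). The three-ended surfaces of Costa, Hoffman and Meeks (\cite{Cos,HM}) are built by imposing a large group of symmetries, and so are the surfaces of Kapouleas (\cite{Kap}), which have arbitrarily many ends and high genus. We refer to \cite{HK,MPR} for the general theory and its main conjectures. Hoffman and Karcher (\cite{HK}) asked whether some symmetry is unavoidable. Traizet (\cite{Tr1}) showed that it is not, and he later found asymmetric examples of low genus with the help of a computer (\cite{Tr2}). To our knowledge, there is no value of $r$ for which asymmetric surfaces were known to exist in all large genera. Here we show that they do for every $r\ge4$.

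\medskip
Traizet's surfaces look like $r=N+1$ parallel planes joined by small catenoidal necks. Let $V$ be a finite set of \emph{necks}, divided into \emph{levels} $1,\dots,N$, with $n_i\ge1$ necks in level $i$. The vector $(n_1,\dots,n_N)$ is the \emph{type}. Given \emph{weights} $c=(c_1,\dots,c_N)\in(0,\infty)^N$, set
$$
\Gamma_{uv}=\begin{cases}
2c_i^2&\text{if $u\ne v$ both lie in level $i$,}\\
-c_ic_{i+1}&\text{if one of $u,v$ lies in level $i$ and the other in level $i+1$,}\\
0&\text{otherwise.}
\end{cases}
$$
A \emph{configuration} is a point $p\in\C^V$ with $p_u\neq p_v$ whenever $\Gamma_{uv}\ne0$. It is \emph{balanced} if all the forces
$$
F_u=\sum_{v\in V}\frac{\Gamma_{uv}}{p_u-p_v}
$$
vanish; terms with $\Gamma_{uv}=0$ are always omitted. It is \emph{non-degenerate} if, in addition, $\partial F/\partial p$ has complex rank $|V|-2$. For $I\subset V$ put $W_I=\sum_{\{u,v\}\subset I}\Gamma_{uv}$, a quadratic form in $c$. Pairing the terms $(u,v)$ and $(v,u)$ gives
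\begin{equation}\label{virial}
\sum_{u,v\in I}\Gamma_{uv}\,\frac{p_u-z}{p_u-p_v}=W_I\qquad\forall\, z\in\C,
\end{equation}
so that $W_V=0$ for a balanced configuration. Finally, let $m_i=n_ic_i$, with $m_0=m_{N+1}=0$, and $Q_i=m_{i-1}-m_i$. We use the following result without proof.

\begin{theorem}[Traizet \cite{Tr1}]\label{traizet}
Let $p$ be a balanced, non-degenerate configuration, and assume that $dW_V(c)\neq0$ and
\begin{equation}\label{embed}
Q_1<Q_2<\dots<Q_{N+1}.
\end{equation}
Then there is a family $\Sigma_t$, $0<t<t_0$, of complete embedded minimal surfaces of finite total curvature, with genus $|V|-N$ and $N+1$ horizontal ends. Each $\Sigma_t$ consists of $N+1$ sheets, one for each end, joined by $|V|$ necks. As $t\to0$, the sheets converge to the plane $\C\times\{0\}$. A neck $u$ of level $i$ joins the sheets $i$ and $i+1$, shrinks to the point $p_u$ and, after translation and dilation, converges smoothly to a vertical catenoid.
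\end{theorem}

Balanced configurations are the critical points of $\sum_{\{u,v\}}\Gamma_{uv}\log|p_u-p_v|$. This is an energy of point-vortex type in which attraction and repulsion compete, like the one studied by D'Aprile and Esposito (\cite{DE}). We need critical points that are non-degenerate, have no symmetry and satisfy \eqref{embed}. We obtain them by shrinking a balanced cluster by a factor $\eps$ and placing it at the centre of a balanced ring, following \cite[\S2.5]{Tr1} (see also \cite{CCL}). There is one obstruction: the interaction of the two pieces is a power series in $\eps$, and it must not vanish identically. For regular polygons its leading term can be computed. Our pieces are not explicit, and we have no formula for this term.

\medskip
We remove the obstruction with the compactness argument of \cite[Section 3]{DE}. There, colliding vortices are grouped according to their scales, and the equations of each group are tested against a dilation. This shows in particular that two vortices approaching a fixed sink cannot be much closer to each other than to the sink (\cite[Lemma 3.2]{DE}). From now on we take $n_1=1$, and we let the only neck $o$ of level $1$ play the part of the sink. Call a set of necks \emph{connected} if the levels it meets are consecutive. The condition we need is
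\begin{equation}\label{compact}
W_I(c)\neq0\qquad\text{for every connected }I\subset V\setminus\{o\}\text{ with }|I|\ge2.
\end{equation}
Related conditions for vortices of both signs appear in \cite{Kuhl}. In \cite{DE} a collapse onto the sink is also excluded. By contrast, \eqref{compact} allows a collapse onto $o$, and we will choose the weights so that it occurs. What remains of compactness is still enough for finiteness.

\begin{theorem}\label{finite}
Let $n_1=1$ and assume \eqref{compact}. Up to complex dilations, there are only finitely many balanced configurations with $p_o=0$ and $p_u\ne0$ for $u\neq o$.
\end{theorem}

An identically vanishing interaction would produce a continuum of balanced configurations, so Theorem \ref{finite} allows us to glue pieces about which little is known. The piece that destroys the symmetry is a nearly regular polygon, inside which a few very light necks occupy an irregular pattern of prescribed directions. This leads to our main result.

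\begin{theorem}\label{main}
There is an absolute constant $C$ with the following property. For every $r\ge4$ and every $g\ge Cr^2$, there is an asymmetric complete embedded minimal surface in $\R^3$ with finite total curvature, genus $g$ and $r$ ends.
\end{theorem}

Since the pattern can be chosen in many ways, we also get a multiplicity result.

\begin{theorem}\label{many}
For $r\ge4$ and $g\ge Cr^2$ there are a type and a choice of weights that admit at least
$$\exp\big((g/r)^{1/3}\big)$$
pairwise non-similar balanced configurations, each of which is the limit of a family of surfaces as in Theorem \ref{main}. Surfaces from different families are not similar.
\end{theorem}

\begin{remark}
The order $r^2$ is the best that Theorem \ref{traizet} can give. Indeed, $W_V=0$ reads $\sum m_i^2/n_i=\frac12\sum Q_i^2$, and \eqref{embed} says that $(m_i)$ is concave. If $\mu=\max m_i$, then $\frac12\sum Q_i^2\le\mu^2$ and $\sum m_i\ge r\mu/2$. The Cauchy--Schwarz inequality gives $|V|\ge r^2/4$, that is, $g\ge(r-2)^2/4$. Bounds of this kind go back to \cite{Tr1}. We do not compute $C$, and we leave open the smaller genera and the case $r=3$, in which all known examples are symmetric.
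\end{remark}

Section 2 develops the gluing and proves Theorems \ref{main} and \ref{many}, taking two facts for granted. The first is Theorem \ref{finite}, which is proved in Section 3. The second is the existence of the asymmetric piece, which is established in Appendix A.

\section{A gluing argument and the role of the number of ends}

Throughout, $n_1=1$ and $N\ge2$. In particular $\partial W_V/\partial c_1=-n_2c_2\ne0$, and the equation $W_V=0$ determines $c_1$ from the other weights. We call a configuration \emph{regular} if it is balanced and non-degenerate, $p_o=0$, and $p_u\neq0$ for $u\ne o$. When $p_o=0$ and the other positions are non-zero, we set
$$
G_u=p_uF_u=\sum_{v\in V}\Gamma_{uv}\frac{p_u}{p_u-p_v}\qquad(u\neq o).
$$
Since $\sum_{u\in V}F_u=0$, the configuration is balanced exactly when all the $G_u$ vanish. By \eqref{virial}, $\sum_u G_u=W_V$. The matrix $(p_v\,\partial G_u/\partial p_v)_{u,v\ne o}$ is symmetric and its rows add up to zero. Non-degeneracy means that its kernel contains only the constant vectors; equivalently, it becomes invertible when one row and the corresponding column are deleted.

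By the implicit function theorem, a regular configuration therefore \emph{persists} under small changes of $c_2,\dots,c_N$, provided that $c_1$ is adjusted to keep $W_V=0$. It also remains regular if all the weights are multiplied by the same positive number.

\medskip
Let $V=J\cup K$ be a partition in which $J$ is connected and contains levels $1$ and $2$, and $K\ne\emptyset$. For a configuration $y\in(\C\setminus\{0\})^K$, set
$$
G^K_v(y)=\sum_{v'\in K}\Gamma_{vv'}\frac{y_v}{y_v-y_{v'}}+\sum_{u\in J}\Gamma_{uv}\qquad(v\in K).
$$
This is the value of $G_v$ when all the necks of $J$ sit at the origin. By \eqref{virial},
\begin{equation}\label{ringsum}
\sum_{v\in K}G_v^K=W_V-W_J,
\end{equation}
and this quantity does not depend on $c_1$. We call $y$ a \emph{regular ring} if $G^K(y)=0$ and the kernel of $(y_{v'}\partial G^K_v/\partial y_{v'})$ contains only the constant vectors.

\begin{example}\label{polygon}
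Let $K$ consist of $M\ge2$ necks of level $N$, placed at the $M$-th roots of unity. Suppose that $J$ has $h\ge0$ necks in level $N$. Then
$$G_v^K=c_N\big((M-1+2h)c_N-n_{N-1}c_{N-1}\big).$$
The off-diagonal entries of the matrix above are $2c_N^2y_vy_{v'}/(y_v-y_{v'})^2<0$, so its kernel consists of the constants. Hence the polygon is a regular ring when
\begin{equation}\label{wall}
(M-1+2h)c_N=n_{N-1}c_{N-1}.
\end{equation}
In this case $d(W_V-W_J)\neq0$ by \eqref{ringsum}. The same computation shows that a regular $M$-gon around $o$ is a regular configuration of type $(1,M)$ when $c_1=(M-1)c_2$.
\end{example}

\begin{proposition}\label{glue}
For the weights $c^*$, let $x^*$ be a regular configuration of $J$ and let $y^*$ be a regular ring. Assume that $c^*$ satisfies \eqref{compact} and that $d(W_V-W_J)(c^*)\ne0$. Then there is a curve of weights $c(\delta)$ with $c(0)=c^*$, independent of $x^*$ and $y^*$, with the following property. For every small real $\delta\ne0$ there is a regular configuration of $V$, with weights $c(\delta)$, of the form
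\begin{equation}\label{ansatz}
p_u=\eps x_u\quad(u\in J),\qquad p_v=y_v\quad(v\in K),
\end{equation}
and $(\eps,x,y)\to(0,x^*,y^*)$ as $\delta\to0$.
\end{proposition}

\begin{proof}
We have $W_J(c^*)=0$, and $W_V(c^*)=0$ by \eqref{ringsum}. The form $W_J$ has a non-zero derivative in $c_1$, whereas $W_V-W_J$ does not depend on $c_1$. Thus $dW_J$ and $dW_V$ are linearly independent at $c^*$. Choose a holomorphic curve $c(\delta)$, real for real $\delta$, with
$$c(0)=c^*,\qquad W_V(c(\delta))=0,\qquad W_J(c(\delta))=\delta.$$

Fix $u_0\in J\setminus\{o\}$ and $v_0\in K$, and keep $x_o=0$, $x_{u_0}=x^*_{u_0}$ and $y_{v_0}=y^*_{v_0}$. After the substitution \eqref{ansatz}, every $G_u$ is a holomorphic function of $(\eps,x,y,\delta)$ near $(0,x^*,y^*,0)$. Since $\sum_uG_u=W_V=0$, the balance equations are equivalent to
\begin{equation}\label{system}
G_u=0\quad\big(u\in V\setminus\{o,u_0,v_0\}\big),\qquad\Theta:=\sum_{u\in J\setminus\{o\}}G_u=0.
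\end{equation}
At $\eps=0$ this system decouples. The equations with $u\in J$ are those of the configuration $x$ alone, the equations with $u\in K$ are those of the ring $y$, and $\Theta=W_J=\delta$. The Jacobian with respect to the free components of $(x,y)$ and to $\delta$ is therefore block triangular, with invertible diagonal blocks. Hence the solutions of \eqref{system} near $(0,x^*,y^*,0)$ form a holomorphic curve $\eps\mapsto(x(\eps),y(\eps),\delta(\eps))$, along which this Jacobian is invertible.

The function $\delta(\eps)$ does not vanish identically. Otherwise every small $\eps\ne0$ would give a balanced configuration with the weights $c^*$. The ratio $p_{u_0}/p_{v_0}=\eps x^*_{u_0}/y^*_{v_0}$ would then take infinitely many values, which Theorem \ref{finite} forbids.

It follows that every small real $\delta\ne0$ equals $\delta(\eps)$ for some small complex $\eps\neq0$, with $\delta'(\eps)\ne0$. It remains to check that the corresponding configuration is non-degenerate. Take a solution of the linearized equations at fixed weights, with $\dot p_o=0$, and subtract a dilation so that $\dot p_{v_0}=0$. In the variables \eqref{ansatz} it becomes a solution $(\dot\eps,\dot x,\dot y,\dot\delta)$ of the linearization of \eqref{system}, with $\dot\delta=0$. Such a solution is tangent to the curve found above, so $\delta'(\eps)\dot\eps=0$. Hence $\dot\eps=0$, and then $\dot x=0$ and $\dot y=0$.
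\end{proof}

To verify \eqref{compact} we will use two observations.

\begin{lemma}\label{check}
Let $I$ range over the connected subsets of $V\setminus\{o\}$ with $|I|\ge2$.
\begin{enumerate}
\item[a)] If $I$ is contained in the levels $i$ and $i+1$, and neither $c_i/c_{i+1}$ nor $c_{i+1}/c_i$ is an integer, then $W_I(c)\ne0$.
\item[b)] Let $s\ge2$, and suppose that $W_I(c)\neq0$ whenever $I$ is contained in the levels $s,\dots,N$. Then \eqref{compact} holds after an arbitrarily small change of $c_2,\dots,c_{s-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) If $I$ has $h$ necks in level $i$ and $h'$ in level $i+1$, then
$$W_I=h(h-1)c_i^2-hh'c_ic_{i+1}+h'(h'-1)c_{i+1}^2.$$
This is positive if $hh'=0$. If $h,h'\ge2$, it is at least $\frac12(hc_i-h'c_{i+1})^2$, with equality only for $h=h'=2$; so it is positive, because $c_i\ne c_{i+1}$. If $h=1$, it equals $h'c_{i+1}((h'-1)c_{i+1}-c_i)\ne0$. The case $h'=1$ is symmetric.

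b) If the lowest level met by $I$ is $i<s$, then $W_I$ is a non-constant polynomial in $c_i$. So we only have to avoid the zeros of finitely many non-zero polynomials in $c_2,\dots,c_{s-1}$.
\end{proof}

We now describe the asymmetric piece. Let $l\ge3$ and $L\ge2$ be integers, and let $n=Ll$. To a word $\sigma\in\{0,1\}^{\Z/l\Z}$ we attach the sequence
$$d_j(\sigma)=L+\sigma_{j+1}-\sigma_j\qquad(j\in\Z/l\Z).$$
We say that a configuration \emph{carries} $\sigma$ if its top level contains $l$ points $q_1,\dots,q_l\ne p_o$ such that:
\begin{itemize}
\item they are strictly closer to $p_o$ than the other points of that level;
\item seen from $p_o$, the counterclockwise angle from $q_j$ to $q_{j+1}$ differs from $2\pi d_j(\sigma)/n$ by less than $\pi/n$.
\end{itemize}
This is an open condition, and it is invariant under orientation-preserving similarities. For $j\ge1$ put
$$A_j(b)=n-1-jb+\frac{j(j-1)}{n}\,b^2,$$
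so that the equation $W_V=0$ for the type $(1,n,j)$ and the weights $(a,1,b)$ reads $a=A_j(b)$.

\begin{proposition}\label{seed}
There is an absolute constant $\eps_0\in(0,\frac12)$ with the following property. If $L\ge1/\eps_0$, $b>0$ and $bl\log n\le\eps_0$, then every word $\sigma$ is carried by a regular configuration of type $(1,n,l)$ with weights $(A_l(b),1,b)$.
\end{proposition}

The proof is given in Appendix A. The next lemma says that most words admit no symmetry.

\begin{lemma}\label{words}
For large $l$ there is a set $\mathcal S$ of at least $2^l/(4l)$ words with the following property. Suppose that a similarity $A$ of the plane maps, level by level, a configuration carrying $\sigma\in\mathcal S$ onto a configuration carrying $\sigma'\in\mathcal S$. Then $\sigma=\sigma'$. If the two configurations coincide, then $A$ is the identity.
\end{lemma}

\begin{proof}
The sequences $d(\sigma)$ are $2^l-1$ in number, and their entries take at most three values. The dihedral group of order $2l$ acts on $\Z/l\Z$, and each of its non-trivial elements has at most $l/2+1$ orbits. So at most $2l\cdot3^{l/2+1}=o(2^l)$ of the sequences have a non-trivial stabilizer. For large $l$ we can thus choose $\mathcal S$, of the stated size, so that the sequences $d(\sigma)$, $\sigma\in\mathcal S$, have trivial stabilizers and lie in different orbits.

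The similarity $A$ matches the points $p_o$ of the two configurations, as well as the two sets $\{q_1,\dots,q_l\}$. It preserves or reverses their cyclic order and preserves the angles between them. These angles determine the integers $d_j$, so $A$ induces an element of the dihedral group that takes $d(\sigma)$ to $d(\sigma')$. Hence $\sigma=\sigma'$ and this element is trivial. If the configurations coincide, $A$ preserves orientation and fixes $p_o$ and $q_1$, so it is the identity.
\end{proof}

We can now choose the parameters. Given $r\ge4$ and $g\ge Cr^2$, fix an integer $L_0\ge1/\eps_0$ and set
$$s=r-3,\qquad\nu=2s-1,\qquad L=L_0\nu,\qquad X=g/r.$$
Let $l$ be one of the two integers $\lceil X^{2/5}\rceil$ and $\lceil X^{2/5}\rceil+1$, chosen so that $L$ does not divide $g+1-s(s-1)+l$. Put
\begin{equation}\label{parameters}
n=Ll,\qquad k=g+2-s(s-1)-n,\qquad b=\frac{n}{k+l-1},\qquad a=A_l(b).
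\end{equation}
We will work with the type
\begin{equation}\label{type}
(1,3,5,\dots,2s-1,\,n,\,k).
\end{equation}
It has $N=s+2=r-1$ levels, and $|V|-N=s(s-1)+n+k-2=g$.

We have $X\ge4C$ and $g\le X^2$. If $C$ is large, then $l\le2X^{2/5}$ and $n\le4L_0\,gX^{-3/5}$. Consequently $k\ge g/2>l+1$, and
$$bl\log n\le32L_0X^{-1/5}\log X\le\eps_0.$$
So Proposition \ref{seed} applies, and $n-2<a<n-1$. Moreover $b<1$, and $1/b$ is not an integer, because $L$ divides $n$ but not $k+l-1$. Increasing $C$, we may also assume that Lemma \ref{words} applies and that
\begin{equation}\label{count}
|\mathcal S|\ge\exp(X^{1/3}).
\end{equation}

Define $m_0^*=m^*_{s+3}=0$, $m_1^*=1$, and
$$
m_i^*=\frac{2i-1}{2i-2}\,m^*_{i-1}\quad(2\le i\le s),\qquad m^*_{s+1}=\frac na\,m_s^*,\qquad m^*_{s+2}=\frac{k}{k+l-1}\,m_{s+1}^*.
$$
The increments $m_i^*-m^*_{i-1}=m_i^*/(2i-1)$, $1\le i\le s$, are positive and strictly decreasing. The last three increments satisfy
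$$
\frac{m_s^*}{\nu}>\frac{2m_s^*}{n-2}>m^*_{s+1}-m_s^*>0>m^*_{s+2}-m^*_{s+1}=-\frac{l-1}{k}\,m^*_{s+2}>-m^*_{s+2}.
$$
Hence \eqref{embed} holds whenever $(m_i)$ is close enough to $(m_i^*)$. The goal of the next two subsections is the following statement.

\begin{proposition}\label{goal}
For the type \eqref{type} there are weights $c$, with $(n_ic_i)$ arbitrarily close to $(m_i^*)$, such that every $\sigma\in\mathcal S$ is carried by a regular configuration with weights $c$.
\end{proposition}

\subsection{The case $r=4$}
Here $s=1$ and the type is $(1,n,k)$. The construction in this subsection uses only \eqref{parameters}, and we carry it out for every $r\ge4$, since it will be needed again.

Take the weights $c^*=(a,1,b)$. Let $J$ be a set of type $(1,n,l)$, and let $K$ consist of the remaining $k-l$ necks of level $3$. For $\sigma\in\mathcal S$, let $x^*$ be the configuration given by Proposition \ref{seed}, and let $y^*$ be a regular polygon. With $M=k-l$ and $h=l$, condition \eqref{wall} reads $(k+l-1)b=n$, so $y^*$ is a regular ring. Condition \eqref{compact} follows from Lemma \ref{check}-a).

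We apply Proposition \ref{glue} with the same small $\delta$ for all $\sigma\in\mathcal S$. In the resulting configuration the necks of $J$ are closer to the origin than those of $K$, so it carries $\sigma$. Normalizing $c_2=1$ and using persistence, we arrive at the following fact.

\medskip
\noindent$(*)$ \emph{Every neighbourhood of $b$ contains an open interval $B$ such that, for $b'\in B$, every $\sigma\in\mathcal S$ is carried by a regular configuration of type $(1,n,k)$ with weights $(A_k(b'),1,b')$.}

\medskip
Note that $A_k(b)=A_l(b)=a$ by the choice of $b$. Dividing the weights by $a$ proves Proposition \ref{goal} for $r=4$.

\subsection{The case $r\ge5$}
We replace the lowest neck of the configurations in $(*)$ by a small cluster with $s\ge2$ levels. The cluster is a stack of polygons, in the spirit of \cite{Tr1,Tr3}.

\begin{lemma}\label{stack}
For $2\le j\le s$ there are regular configurations of type $(1,3,\dots,2j-1)$ for which $(m_1,\dots,m_j)$ is arbitrarily close to $(m_1^*,\dots,m_j^*)$.
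\end{lemma}

\begin{proof}
For $j=2$ take an equilateral triangle around $o$, with weights $(1,\frac12)$. Assume that the statement holds for some $j<s$, and let $x^*$ be such a configuration. Let $y^*$ be a regular polygon formed by $2j+1$ necks of level $j+1$, and set $c_{j+1}=\frac{2j-1}{2j}c_j$. Then \eqref{wall} holds, and $m_{j+1}=\frac{2j+1}{2j}m_j$. By Lemma \ref{check}, condition \eqref{compact} holds after a small change of $c_2,\dots,c_{j-1}$. The configuration $x^*$ persists under this change, with $c_1$ adjusted, and the ring is not affected. Proposition \ref{glue} completes the induction.
\end{proof}

Now let $J$ be the union of the first $s$ levels of \eqref{type}, and let $K$ be the union of the last two. Let $x^*$ be given by Lemma \ref{stack} with $j=s$. For $b'\in B$, choose $c_{s+1}$ and $c_{s+2}$ so that
\begin{equation}\label{match}
\nu c_s=A_k(b')\,c_{s+1},\qquad c_{s+2}=b'c_{s+1}.
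\end{equation}
In the functions $G_v^K$, the cluster $J$ acts exactly as one neck of level $s$ and weight $\nu c_s$. Hence the configurations in $(*)$, with their lowest neck removed, are regular rings. The derivative of $W_V-W_J$ in $c_s$ is $-\nu nc_{s+1}\ne0$.

To obtain \eqref{compact}, consider a connected set $I$ with $|I|\ge2$ that has $h_0,h_1,h_2$ necks in the levels $s,s+1,s+2$ and no others. By \eqref{match},
$$
\frac{W_I}{c_{s+1}^2}=h_0(h_0-1)\frac{A_k(b')^2}{\nu^2}-h_0h_1\frac{A_k(b')}{\nu}+h_1(h_1-1)-h_1h_2b'+h_2(h_2-1)b'^2.
$$
This polynomial in $b'$ is not identically zero:
\begin{itemize}
\item if $h_0\ge2$, it has degree four;
\item if $h_0=1$, then $h_1\ge1$, and its value at $b'=0$ is $h_1\big(h_1-1-\frac{n-1}{\nu}\big)$, which is non-zero because $\nu\ge3$ divides $n$;
\item if $h_0=0$, one of its three coefficients is non-zero, because $h_1+h_2\ge2$.
\end{itemize}
Choose $b'\in B$ outside the roots of these finitely many polynomials. By Lemma \ref{check}-b), condition \eqref{compact} then holds after a small change of $c_2,\dots,c_{s-1}$, under which $x^*$ persists.

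Apply Proposition \ref{glue}, again with the same small $\delta$ for all $\sigma\in\mathcal S$. The top level of the resulting configuration is close to that of the ring, so the configuration carries $\sigma$. By \eqref{match}, the ratios $m_{s+1}/m_s$ and $m_{s+2}/m_{s+1}$ are as close as we wish to $n/a$ and $kb/n=k/(k+l-1)$. This proves Proposition \ref{goal}.

\subsection{Proof of Theorems \ref{main} and \ref{many}}
Choose the weights in Proposition \ref{goal} so that \eqref{embed} holds, and let $p^\sigma$ be the configuration that carries $\sigma\in\mathcal S$. By Lemma \ref{words} and \eqref{count}, these are at least $\exp((g/r)^{1/3})$ pairwise non-similar configurations. Theorem \ref{traizet} gives families $\Sigma^\sigma_t$ of complete embedded minimal surfaces with finite total curvature, genus $g$ and $r$ ends. Below, $t$ and $t'$ are small.

Each neck of $\Sigma_t^\sigma$ is close to a catenoid. It therefore contains a closed curve, its \emph{waist}, which the Gauss map sends bijectively onto the equator. By the Jorge--Meeks formula (\cite{JM}), the Gauss map has degree $g+r-1=|V|$. So the waists make up the whole set on which the normal is horizontal, and cutting along them leaves the $r$ sheets. The centres of mass of the waists project to a planar configuration $p^\sigma(t)$. This configuration converges to $p^\sigma$ as $t\to0$, and so it carries $\sigma$.

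Let $\Phi$ be a similarity of $\R^3$ with $\Phi(\Sigma^\sigma_t)=\Sigma_{t'}^{\sigma'}$. It preserves the vertical direction, which is the direction of the normal at the ends. Hence it maps waists to waists and sheets to sheets. It cannot reverse the order of the ends, because the lowest sheet is bounded by one waist and the highest by $k>1$ waists. Thus
$$\Phi(z,x_3)=(Az,\lambda x_3+\tau),$$
where $A$ is a similarity of the plane with ratio $\lambda>0$ that maps $p^\sigma(t)$ onto $p^{\sigma'}(t')$ level by level. Lemma \ref{words} gives $\sigma=\sigma'$. If also $t=t'$, the same lemma shows that $A$ is the identity, and hence $\lambda=1$. Finally $\tau=0$, because $\Phi$ fixes the centre of mass of the lowest waist. So $\Sigma_t^\sigma$ is asymmetric. \qed

\section{Compactness away from the lowest neck}

We prove Theorem \ref{finite}. The first step is the analogue of \cite[Lemma 3.2]{DE}, and it is obtained in the same way: we isolate a colliding group and test its equations against the dilation centred at the collision.

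\begin{lemma}\label{separation}
Assume \eqref{compact}. There is $\kappa>0$ such that every balanced configuration with $p_o=0$ satisfies
$$|p_u-p_v|\ge\kappa|p_u|\qquad\text{whenever }\Gamma_{uv}\neq0.$$
\end{lemma}

\begin{proof}
Otherwise there are necks $u,v$ with $\Gamma_{uv}\ne0$, and balanced configurations $p^j$ with $p^j_o=0$, such that $|p^j_u-p^j_v|/|p^j_u|\to0$. After complex dilations we may assume that $p^j_u=1$. Passing to a subsequence, we may also assume that every sequence $(p_w^j)_j$ converges in $\C\cup\{\infty\}$.

Among the connected sets that contain $u$ and consist of necks converging to $1$, let $I$ be the largest. Then $v\in I$ and $o\notin I$. If $w\in I$, $w'\notin I$ and $\Gamma_{ww'}\ne0$, the maximality of $I$ shows that $p^j_{w'}$ does not converge to $1$. Multiply the equation $F_w=0$ by $p^j_w-1$ and sum over $w\in I$. By \eqref{virial},
$$
0=W_I+\sum_{w\in I}\sum_{w'\notin I}\Gamma_{ww'}\frac{p^j_w-1}{p^j_w-p^j_{w'}}=W_I+o(1).
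$$
Hence $W_I=0$, which contradicts \eqref{compact}.
\end{proof}

The passage from boundedness to finiteness is the one used in celestial mechanics (see \cite{AK}).

\begin{proof}[Proof of Theorem \ref{finite}]
The balanced configurations with $p_o=0$ and $p_u\ne0$ for $u\ne o$ form a locally closed algebraic subset $Z$ of $\C^V$. For $u,v\ne o$ with $\Gamma_{uv}\ne0$, the function
$$f_{uv}=\frac{p_u}{p_u-p_v}$$
is regular on $Z$. By Chevalley's theorem, $f_{uv}(Z)$ is either finite or the complement of a finite subset of $\C$. It is bounded by Lemma \ref{separation}, so it is finite. Hence $p_v/p_u=1-1/f_{uv}$ takes finitely many values on $Z$. Any two necks other than $o$ are joined by a chain of such pairs, so all the ratios $p_v/p_u$ take finitely many values.
\end{proof}

\appendix
\section{Proof of Proposition \ref{seed}}

We encode the balance equations in a differential equation for polynomials, a device that goes back to Stieltjes and is applied to catenoidal necks in \cite{Tr2,CCL}. Let $a=A_l(b)$ and $\theta=z\,\frac{d}{dz}$. All the constants implied by the symbol $O$ are absolute, and $\eps_0$ is taken sufficiently small. Note that $bl\le\eps_0$.

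\subsection*{The equations}
Consider a configuration of type $(1,n,l)$ with $p_o=0$ and the other positions non-zero. Let $P$ and $R$ be polynomials whose roots are the points of levels $2$ and $3$, respectively. The forces at a root $p$ of $P$ and at a root $q$ of $R$ are
$$
\frac{P''}{P'}(p)-\frac ap-b\frac{R'}{R}(p)\qquad\text{and}\qquad b^2\frac{R''}{R'}(q)-b\frac{P'}{P}(q).
$$
Up to the non-zero factors $pP'(p)R(p)$ and $qP(q)R'(q)$, they are the values at $p$ and $q$ of
$$E=zP''R-aP'R-bzP'R'+b^2zPR''.$$
Since $\deg E\le n+l-1$, the configuration is balanced if and only if $E\equiv0$.

We look for $P$ and $R$ in the form
\begin{equation}\label{form}
P=1+b(l-1)\sum_{h=1}^n\frac{w_h}{h}z^h,\quad w_n=1,\qquad R=\prod_{j=1}^l(z-q_j),
\end{equation}
where the condition $w_n=1$ fixes the dilation. Set
$$
\rho_j=\frac{q_jR''(q_j)}{R'(q_j)}=l-1+\sum_{i\ne j}\frac{q_j+q_i}{q_j-q_i},\qquad S_t=\sum_{j}q_j^t,\qquad T_t=\sum_j\rho_jq_j^t.
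$$
We have
$$
\frac{zE}{R}=\theta(\theta-1-a)P-b\,\frac{\theta R}{R}\,\theta P+b^2\,\frac{z^2R''}{R}\,P,
$$
and for large $|z|$
$$
\frac{\theta R}R=l+\sum_{t\ge1}S_tz^{-t},\qquad\frac{z^2R''}{R}=l(l-1)+\sum_{t\ge1}T_tz^{-t}.
$$
With $\beta=b^2l(l-1)/n\le\frac12$, the choice of $a$ gives
$$h(h-1-a)-blh+b^2l(l-1)=(h-n)(h-\beta).$$
So the expansion of $zE/R$ at infinity has no positive powers of $z$ if and only if
\begin{equation}\label{rec}
w_h=\frac{h}{(h-n)(h-\beta)}\sum_{t=1}^{n-h}\Big(bS_t-\frac{b^2T_t}{h+t}\Big)w_{h+t}\qquad(1\le h\le n-1).
\end{equation}
The residue of $zE/R$ at $q_j$ vanishes if and only if $\theta P(q_j)=b\rho_jP(q_j)$, that is,
\begin{equation}\label{res}
q_j^n=\frac{\rho_j}{l-1}\,P(q_j)-\sum_{h=1}^{n-1}w_hq_j^h\qquad(1\le j\le l).
\end{equation}
If \eqref{rec} and \eqref{res} both hold, then $zE/R$ is constant, and it vanishes at $z=0$. Hence $E\equiv0$ is equivalent to \eqref{rec}--\eqref{res}.

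\subsection*{Existence}
Given $\sigma$, put
$$
q_j=\exp\Big(\frac{2\pi\ii j}{l}+\tau_j\Big),\qquad\tau_j=\frac{2\pi\ii\sigma_j+\eta_j}{n},\qquad|\eta_j|\le1.
$$
Since $l$ divides $n$, we have $q_j^n=e^{\eta_j}$. Also $|q_j^t|\le e$ for $1\le t\le n$, and $|\tau_j|\le8/n$. We can write
$$
\rho_j-(l-1)=\sum_{i\neq j}\coth\Big(\frac{\pi\ii(j-i)}{l}+\frac{\tau_j-\tau_i}{2}\Big).
$$
This sum is zero when all the $\tau_j$ vanish. Since $l/n\le\eps_0$, each term differs from its value at $\tau=0$ by $O(l^2/(nD^2))$, where $D$ is the distance from $j-i$ to $l\Z$. Summing over $i$, we get
\begin{equation}\label{rho}
\frac{\rho_j}{l-1}=1+O(l/n)=1+O(\eps_0).
\end{equation}
In particular $|\rho_j|\le2l$, and so $|S_t|\le el$ and $|T_t|\le2el^2$ for $t\le n$.

The recursion \eqref{rec} defines $w_{n-1},\dots,w_1$ as holomorphic functions of $\eta$. With $\Lambda=\sum_{h<n}|w_h|$, it gives
$$
|w_h|\le\frac{6e\,bl}{n-h}\,(1+\Lambda),\qquad\text{and hence}\qquad\Lambda\le6e\,bl\,(1+\log n)(1+\Lambda).
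$$
Therefore $\Lambda=O(\eps_0)$, and by \eqref{form}
\begin{equation}\label{Pq}
P(q_j)=1+O(\eps_0).
\end{equation}

By \eqref{rho} and \eqref{Pq}, equation \eqref{res} takes the form $e^{\eta_j}=\Psi_j(\eta)$, where $\Psi_j$ is holomorphic and $\Psi_j=1+O(\eps_0)$ on the unit polydisc. So the map $\eta\mapsto(\log\Psi_j(\eta))_j$ is $O(\eps_0)$ in the maximum norm. By the Cauchy estimates on complex lines, its differential has operator norm $O(\eps_0)$ on the polydisc of radius $\frac12$. It is thus a contraction of that polydisc. Its fixed point solves \eqref{res}, and the linearization of \eqref{res} with respect to $\eta$ is invertible there.

For this solution $E\equiv0$. The polynomial $P$ has degree $n$, and it does not vanish at $0$ or at any $q_j$. Its roots are therefore ordinary points of the second order linear equation $E=0$ for $P$, and so they are simple. We have obtained a balanced configuration. The angle from $q_j$ to $q_{j+1}$ is
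$$\frac{2\pi d_j(\sigma)+\operatorname{Im}(\eta_{j+1}-\eta_j)}{n},$$
and $|\operatorname{Im}(\eta_{j+1}-\eta_j)|\le2<\pi$. Hence the configuration carries $\sigma$.

\subsection*{Non-degeneracy}
Let $\dot p$ solve the linearized balance equations, with $\dot p_o=0$. Let $P_\eps$, $R_\eps$ and $E_\eps$ correspond to the configuration $p+\eps\dot p$, normalized so that $P_\eps(0)=1$ and $R_\eps$ is monic. After adding a multiple of $p$ to $\dot p$, we may assume that the leading coefficient of $P_\eps$ is constant up to $O(\eps^2)$; from here on the implied constants may depend on all the data. The polynomial $E_\eps$ has degree at most $n+l-1$ and takes values $O(\eps^2)$ at $n+l$ points that stay apart. So its coefficients are $O(\eps^2)$, and \eqref{rec} and \eqref{res} hold up to errors $O(\eps^2)$.

By \eqref{rec}, the coefficients $w_h$ agree to first order with the functions of $\eta$ defined above. The invertibility of the linearization of \eqref{res} then gives $\dot q_j=0$ for all $j$. It follows that $\dot w_h=0$ for all $h$, and since the roots of $P$ are simple, $\dot p=0$. Thus the only solutions of the linearized equations with $\dot p_o=0$ are the dilations, and the configuration is regular. \qed

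\end{document}
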